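# A short proof of the minimax bounds for coherent imaging through turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Yang, Chen and Maleki bounded the minimax risk of jointly estimating an amplitude and a phase distortion from speckled measurements, by analysing maximum likelihood. We give a short proof of their main theorem at full strength. We fit the sample covariance by least squares on a finite net. The analysis reduces to one exponential moment bound, obtained by applying the same elementary Gaussian integral three times. In an independent section we give a direct proof of their two lower bounds, which also covers the near-square range they left open.

## 1. Introduction

### 1.1 The theorem

Fix $0<a<b$; these are $x_{\min}$ and $x_{\max}$ in [1]. For $\theta=(x,\phi)\in[a,b]^n\times\mathbb R^m$, write $u_j=e^{\mathrm i\phi_j}$, $U=\operatorname{diag}(u)$ and $X=\operatorname{diag}(x)$. We observe an $m\times n$ matrix $A$ with i.i.d. $\mathcal{CN}(0,1)$ entries, together with $L$ looks
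$$y_\ell=UAXw_\ell+z_\ell,\qquad w_\ell\sim\mathcal{CN}(0,I_n),\quad z_\ell\sim\mathcal{CN}(0,\sigma^2I_m).$$
The matrix $A$ and all noise vectors are independent, and $\sigma>0$ is known. Given $A$, the looks are i.i.d. $\mathcal{CN}(0,\Sigma_\theta)$, where
$$\Sigma_\theta=\sigma^2I+UAX^2A^*U^*.$$

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. The loss is the squared pseudometric
$$d^2(\theta,\theta')=\frac1n\|x-x'\|^2+\frac1m\min_{|\zeta|=1}\|u-\zeta u'\|^2,$$
which is at most $b^2+2$.

Fix $a_x,a_\phi>0$ and $b_x,b_\phi\ge0$, and let $k_x,k_\phi\ge1$. Call nonempty compact sets $\mathcal C_x\subset[a,b]^n$ and $\mathcal C_\phi\subset\{\phi\in[0,2\pi)^m:\phi_1=0\}$ *admissible* if their Euclidean covering numbers satisfy
$$N_\epsilon(\mathcal C_x)\le(a_xn^{b_x}/\epsilon)^{k_x},\qquad N_\epsilon(\mathcal C_\phi)\le(a_\phi m^{b_\phi}/\epsilon)^{k_\phi}\qquad(0<\epsilon\le1).$$
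Put
$$R(\mathcal C_x,\mathcal C_\phi)=\inf_{\hat\theta}\ \sup_{\theta\in\mathcal C_x\times\mathcal C_\phi}\mathbb E_\theta\, d^2(\hat\theta,\theta),\qquad V=\max\{\sigma^4,m^2,n^2\}.$$
The expectation includes $A$. The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 1]). *Let $m,n\ge2$, $mL\le n^4\log n$ and $L\le m^4\log m$. For all admissible classes,*
$$R(\mathcal C_x,\mathcal C_\phi)\le C\min\left\{(k_x\log n+k_\phi\log m)\left[\frac{V}{m^2nL}+\frac{m+n}{m^2n}\right],\ 1\right\},$$
*where $C$ depends only on $a,b,a_x,b_x,a_\phi,b_\phi$.*

### 1.2 Previous work

The model without phase distortion was studied through maximum likelihood by Zhou, Jalali and Maleki [2], Chen et al. [3], and Xing, Jana and Maleki [4]. Recently, Chen, Yang, Liu, Jalali and Maleki [5] analysed preconditioned gradient descent and removed the $L$-independent term for sufficiently tall or sufficiently wide matrices. Their model is real and has no phase distortion.

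To our knowledge, the only earlier proof of Theorem 1 is that of [1, Section 3 and Appendices A.2 and B]. It has five parts:

1. uniform control of likelihood fluctuations by the Hanson–Wright inequality;
2. perturbation bounds for inverse covariance matrices, to move the estimator to a net;
3. a curvature bound for the population likelihood;
4. a lower tail bound for a quartic polynomial in $A$, using the de la Peña–Montgomery-Smith decoupling theorem and two further applications of Hanson–Wright;
5. a comparison between noise levels, which handles the case $n<4m$, $\sigma^2<m$, where the covariance may be ill conditioned.

### 1.3 What is new

For a finite set $\mathcal N\subset[a,b]^n\times\mathbb R^m$, we use the estimator
$$\hat\theta\in\operatorname*{arg\,min}_{\theta\in\mathcal N}\|\hat\Sigma-\Sigma_\theta\|_F,\qquad \hat\Sigma=\frac1L\sum_{\ell=1}^Ly_\ell y_\ell^*,\tag{1}$$
breaking ties in a fixed order. Theorem 1 follows from the next statement, which has no restriction on $L$.

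**Theorem 2.** *Let $m\ge2$ and $n,L\ge1$, and let $\theta^\circ=(x^\circ,\phi^\circ)$ be the true parameter. Suppose $\mathcal N$ contains a point $\theta'=(x',\phi')$ with $\|x'-x^\circ\|\le2/\sqrt L$ and $\|\phi'-\phi^\circ\|\le2/\sqrt L$. Then*
$$\mathbb E\,d^2(\hat\theta,\theta^\circ)\le C(a,b)\,(1+\log|\mathcal N|)\left[\frac V{m^2nL}+\frac{m+n}{m^2n}\right].$$

Section 2 contains the entire proof of both theorems. It is short for two reasons.

- **No matrix is inverted.** This removes parts 2, 3 and 5 above, along with smallest singular values and the division into cases.
- **A single Laplace transform handles both the looks and $A$.** We keep only one rectangular off-diagonal block of $\Sigma_\theta-\Sigma_{\theta^\circ}$. The looks and the two corresponding groups of rows of $A$ can then be integrated out in turn. This replaces parts 1 and 4, and needs neither Hanson–Wright nor a decoupling theorem.

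The only result quoted in Section 2 is the standard bound on the norm of a Gaussian matrix.

Section 3 reproves and extends the lower bounds [1, Theorems 2 and 3], so all the joint minimax bounds of [1] are covered. We do not treat its separate real-valued signal-only theorem. We also make no claim about the maximum likelihood estimator or about efficient computation.

**Credit for ideas.** Least-squares covariance fitting is classical in array processing [6]. It was analysed for random designs without phase distortion in [7]. Deriving a risk bound from exponential moments over a list of candidates follows Barron and Cover [8]; see also [9]. Splitting indices at random is the usual device behind decoupling, as in [10]. Discarding the diagonal, and the expansion of $|D_{ijk}|^2$ in Step 1 below, also appear in [1, Appendix B].

## 2. Proof of the upper bound

### 2.1 Two Gaussian facts

Let $g\sim\mathcal{CN}(0,I)$, and let $H$ be Hermitian with eigenvalues $h_j\in[-\frac12,\frac12]$. The variables $|g_j|^2$ are independent standard exponentials, and $-\log(1-h)\le h+h^2$ for $|h|\le\frac12$. Diagonalising $H$ gives
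$$\mathbb E\,e^{g^*Hg}=\prod_j(1-h_j)^{-1}\le\exp\big(\operatorname{tr}H+\|H\|_F^2\big).\tag{2}$$
If $0\preceq P\preceq\frac12I$, then $\|P\|_F^2\le\frac12\operatorname{tr}P$. So the case $H=-P$ yields
$$\mathbb E\,e^{-g^*Pg}\le\exp\big(-\tfrac12\operatorname{tr}P\big).\tag{3}$$

A real standard Gaussian $m\times n$ matrix has norm greater than $\sqrt m+\sqrt n+t$ with probability at most $e^{-t^2/2}$ [11, Theorem II.13]. Apply this to $\sqrt2\operatorname{Re}A$ and $\sqrt2\operatorname{Im}A$ with $t=\sqrt{2(m+n)}$. With
$$K=16(m+n),\qquad G=\{\|A\|^2\le K\},$$
we obtain $\mathbb P(G^c)\le2e^{-(m+n)}$.

### 2.2 The exponential moment

Write $\Sigma_\circ=\Sigma_{\theta^\circ}$ and $\Delta_\theta=\Sigma_\theta-\Sigma_\circ$. The estimator (1) minimises
$$Z_\theta=\|\hat\Sigma-\Sigma_\theta\|_F^2-\|\hat\Sigma-\Sigma_\circ\|_F^2=\|\Delta_\theta\|_F^2-2\operatorname{tr}\big(\Delta_\theta(\hat\Sigma-\Sigma_\circ)\big)$$
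over $\mathcal N$. Set
$$\Lambda=\sigma^2+b^2K,\qquad\frac1\lambda=\frac{8\Lambda^2}L+8b^4K,\qquad c_0=\frac{\min\{2a^2,a^4\}}{16}.$$
The two terms of $1/\lambda$ will become the two terms of the risk bound.

**Lemma 3.** *For every fixed $\theta\in[a,b]^n\times\mathbb R^m$,*
$$\mathbb E\big[\mathbf 1_G\,e^{-\lambda Z_\theta}\big]\le\exp\big(-\lambda c_0m^2n\,d^2(\theta,\theta^\circ)\big).$$

*Proof.* The entries of $\Delta=\Delta_\theta$ are
$$\Delta_{ij}=\sum_{k=1}^nD_{ijk}A_{ik}\overline{A_{jk}},\qquad D_{ijk}=u_i\overline{u_j}\,x_k^2-u^\circ_i\overline{u^\circ_j}\,(x^\circ_k)^2.$$

**Step 1: choose a block.** Put $v_i=u_i\overline{u_i^\circ}$. Then
$$|D_{ijk}|^2=\big(x_k^2-(x_k^\circ)^2\big)^2+x_k^2(x_k^\circ)^2|v_i-v_j|^2\ge4a^2(x_k-x_k^\circ)^2+a^4|v_i-v_j|^2.$$
For each $j$ we have $\sum_i|v_i-v_j|^2=\|u-v_ju^\circ\|^2\ge\min_{|\zeta|=1}\|u-\zeta u^\circ\|^2$. Since $m(m-1)\ge m^2/2$, it follows that
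$$\sum_{i\ne j}\sum_k|D_{ijk}|^2\ge16c_0m^2n\,d^2(\theta,\theta^\circ).$$
Under a uniformly random partition $\{1,\dots,m\}=S\sqcup T$, each ordered pair $i\ne j$ lies in $S\times T$ with probability $\frac14$. Hence some partition satisfies
$$W:=\sum_{i\in S}\sum_{j\in T}\sum_k|D_{ijk}|^2\ge4c_0m^2n\,d^2(\theta,\theta^\circ).\tag{4}$$
Fix such a partition. It depends only on $\theta$ and $\theta^\circ$.

**Step 2: integrate out the looks.** Condition on $A$, and suppose $G$ holds. Both $\Sigma_\theta$ and $\Sigma_\circ$ lie between $0$ and $\Lambda I$, so $\|\Delta\|\le\Lambda$. Write $y_\ell=\Sigma_\circ^{1/2}g_\ell$ with independent standard complex Gaussian vectors $g_\ell$. With $H=\frac{2\lambda}L\Sigma_\circ^{1/2}\Delta\Sigma_\circ^{1/2}$,
$$-\lambda Z_\theta=-\lambda\|\Delta\|_F^2+\sum_{\ell=1}^L(g_\ell^*Hg_\ell-\operatorname{tr}H).$$
Since $\lambda\Lambda^2/L\le\frac18$, we have
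$$\|H\|\le\frac{2\lambda\Lambda^2}L\le\frac14,\qquad L\|H\|_F^2\le\frac{4\lambda^2\Lambda^2}L\|\Delta\|_F^2\le\frac\lambda2\|\Delta\|_F^2.$$
By (2), and because $\Delta$ is Hermitian,
$$\mathbb E[e^{-\lambda Z_\theta}\mid A]\le e^{-\lambda\|\Delta\|_F^2/2}\le\exp\Big(-\lambda\sum_{i\in S}\sum_{j\in T}|\Delta_{ij}|^2\Big)\quad\text{on }G.\tag{5}$$

**Step 3: integrate out the rows in $S$.** Let $B$ consist of the rows of $A$ indexed by $T$. Then $G\subset\{\|B\|^2\le K\}$. For $i\in S$, let $r_i=(A_{ik})_k\in\mathbb C^n$. These vectors are independent, standard complex Gaussian, and independent of $B$. Moreover,
$$(\Delta_{ij})_{j\in T}=M_ir_i,\qquad M_i=\big(D_{ijk}\overline{A_{jk}}\big)_{j\in T,\ k\le n}.$$
The matrix $M_i$ is a difference of two matrices, each obtained from $\overline B$ by multiplying its rows by unimodular numbers and its columns by numbers in $[0,b^2]$. Thus $\|M_i\|\le2b^2\|B\|$. In particular, $\lambda\|M_i\|^2\le4\lambda b^4K\le\frac12$ whenever $\|B\|^2\le K$.

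Use (5), and then apply (3) conditionally on $B$ with $P=\lambda M_i^*M_i$:
$$\mathbb E[\mathbf 1_Ge^{-\lambda Z_\theta}]\le\mathbb E\Big[\mathbf 1_{\{\|B\|^2\le K\}}\prod_{i\in S}e^{-\lambda\|M_ir_i\|^2}\Big]\le\mathbb E\exp\Big(-\frac\lambda2\sum_{i\in S}\|M_i\|_F^2\Big).$$

**Step 4: integrate out the rows in $T$.** The last exponent equals $-\sum_{j\in T}\sum_kp_{jk}|A_{jk}|^2$, where
$$0\le p_{jk}=\frac\lambda2\sum_{i\in S}|D_{ijk}|^2\le2\lambda b^4m\le\frac12.$$
By (3), the expectation is at most $\exp(-\frac12\sum p_{jk})=e^{-\lambda W/4}$. Now apply (4). ∎

### 2.3 Proof of Theorem 2

Let $\xi_\theta=\lambda\big(c_0m^2n\,d^2(\theta,\theta^\circ)-Z_\theta\big)$. Lemma 3 says that $\mathbb E[\mathbf 1_Ge^{\xi_\theta}]\le1$. Since $t\le e^t$,
$$\xi_{\hat\theta}-\log|\mathcal N|\le\frac1{|\mathcal N|}\sum_{\theta\in\mathcal N}e^{\xi_\theta}.$$
Therefore $\mathbb E[\mathbf 1_G\xi_{\hat\theta}]\le1+\log|\mathcal N|$. We also have $Z_{\hat\theta}\le Z_{\theta'}$ and $\mathbb E[Z_{\theta'}\mid A]=\|\Delta_{\theta'}\|_F^2$. Hence
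$$c_0m^2n\,\mathbb E\big[\mathbf 1_Gd^2(\hat\theta,\theta^\circ)\big]\le\frac{1+\log|\mathcal N|}\lambda+\mathbb E\big[\mathbf 1_G\|\Delta_{\theta'}\|_F^2\big].$$
Changing the factors $U$, $X^2$ and $U^*$ one at a time shows that, on $G$,
$$\|\Delta_{\theta'}\|_F\le K\big(2b\|x'-x^\circ\|+2b^2\|\phi'-\phi^\circ\|\big)\le4(b+b^2)K/\sqrt L.$$
Adding the contribution of $G^c$ gives
$$\mathbb E\,d^2(\hat\theta,\theta^\circ)\le\frac{(1+\log|\mathcal N|)/\lambda+16(b+b^2)^2K^2/L}{c_0m^2n}+2(b^2+2)e^{-(m+n)}.$$
Both $1/\lambda$ and $K^2/L$ are at most $C(b)(V/L+m+n)$. Finally, $e^{-(m+n)}\le(m+n)^{-2}\le(m+n)/(m^2n)$. ∎

### 2.4 Proof of Theorem 1

Take minimal covers of $\mathcal C_x$ and $\mathcal C_\phi$ by balls of radius $L^{-1/2}$. Choose a point of the class in each ball, and let $\mathcal N$ be the product of the two resulting sets. Theorem 2 then applies to every $\theta^\circ\in\mathcal C_x\times\mathcal C_\phi$.

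The hypotheses give $L\le n^5$ and $L\le m^5$, so
$$1+\log|\mathcal N|\le1+k_x\log(a_xn^{b_x}\sqrt L)+k_\phi\log(a_\phi m^{b_\phi}\sqrt L)\le C(k_x\log n+k_\phi\log m).$$
This gives the first term of the minimum. The second follows from $d^2\le b^2+2$. ∎

## 3. The lower bounds

This section is independent of Section 2. Put
$$V'=\max\{\sigma^2,m,n\}\cdot\max\{\sigma^2,n-m\}\le V.$$

**Theorem 4.** *Let $b_x,b_\phi\ge1$, $1\le k_x\le n/\log n$ and $1\le k_\phi\le m/\log m$. Suppose $m$ and $n$ exceed a constant depending only on $a_x,a_\phi$. Then, for all $L\ge1$ and $\sigma>0$,*
$$\sup_{\text{admissible }\mathcal C_x,\mathcal C_\phi}R(\mathcal C_x,\mathcal C_\phi)\ge c(a,b)\min\left\{1,\ \frac{\max\{Vk_x\log n,\ V'k_\phi\log m\}}{m^2nL}\right\}.$$

For large $m,n$, the assumptions of [1, Theorems 2 and 3] imply ours, and they make the fraction at most $1$.

- If $n\ge(1+\tau)m$, then $V'\ge\frac\tau{1+\tau}V$. This gives [1, Theorem 2].
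- If $m\ge n$, then $V'=\sigma^2\max\{\sigma^2,m\}$. This gives [1, Theorem 3].
- The bound also holds uniformly in the range $m<n<(1+\tau)m$ left open in [1, Remark 4].

Like [1] and [4], we use Fano's inequality. We average the divergence over $A$ by symmetry, which avoids concentration bounds. We also prove the amplitude bound directly, whereas [1] imports it from [4].

We quote two standard results.

*Varshamov–Gilbert* [12, Lemma 2.9]. For $h\ge8$, there are at least $2^{h/8}$ vectors in $\{\pm1\}^h$ that pairwise differ in at least $h/8$ places.

*Fano* [13]. If $M$ laws have pairwise Kullback–Leibler divergences at most $\beta$, every test between them has maximal error probability at least $1-(\beta+\log2)/\log M$. Consequently, $M\ge16$ parameters with pairwise $d^2\ge\rho$ and pairwise divergences at most $\frac14\log M$ have minimax risk at least $\rho/8$.

*Proof of Theorem 4.* Constants $c,C$ depend only on $a,b$.

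**A code.** Let $(p,k)$ be $(n,k_x)$ or $(m,k_\phi)$, and put $h=\lfloor(p-1)/2\rfloor\ge p/3$. Since $2^{h/8}\ge e^{p/40}\ge p^{k/40}$, we may keep $M=\lceil p^{k/40}\rceil$ of the Varshamov–Gilbert vectors $\eta$. Form $\omega=(0,\eta,-\eta)\in\mathbb R^p$, appending a zero if $p$ is even.

For distinct codewords, $\delta=\omega-\omega'$ satisfies $|\delta_j|\le2$ and $p/3\le\|\delta\|^2\le4p$. Its nonzero entries come in opposite pairs.

For large $p$ we have $16\le M\le(2p^{1/40})^k\le(\min\{a_x,a_\phi\}\,p)^k$. So classes with at most $M$ points, including singletons, satisfy the covering condition.

**Notation.** The divergence between the joint laws of $(A,y_1,\dots,y_L)$ under $\theta$ and $\theta'$ is
$$\mathrm{KL}=L\,\mathbb E\big[\operatorname{tr}(\Sigma_{\theta'}^{-1}\Sigma_\theta)-m-\log\det(\Sigma_{\theta'}^{-1}\Sigma_\theta)\big].$$
Put $s=\sigma^2/a^2$, $F=sI+AA^*$ and $q=mn/\max\{s,m,n\}$. For a matrix $B$ made of some or all rows of $A$, let $Q_B=B^*(sI+BB^*)^{-1}B$. The singular value decomposition gives $0\preceq Q_B\preceq I$ and $\operatorname{tr}Q_B\le\min\{m,n,\|A\|_F^2/s\}$. Since $\mathbb E\|A\|_F^2=mn$ and $\mathbb E\|A\|_F^4=mn(mn+1)$,
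$$\mathbb E\operatorname{tr}Q_B\le q,\qquad\mathbb E(\operatorname{tr}Q_B)^2\le2q^2.\tag{6}$$

**Amplitudes.** Take $p=n$, $\phi=0$ and $x_j^2=a^2(1+t+t\omega_j)$, where $0<t\le(b^2/a^2-1)/2$. Distinct codewords give $d^2\ge ct^2$.

Both covariances dominate $a^2F$, and their difference is $\Delta=a^2tA\operatorname{diag}(\delta)A^*$. Add the nonnegative reverse divergence and write $Q=Q_A$. This gives
$$\mathrm{KL}\le L\,\mathbb E\operatorname{tr}(\Sigma_\theta^{-1}\Delta\Sigma_{\theta'}^{-1}\Delta)\le\frac L{a^4}\mathbb E\operatorname{tr}(F^{-1}\Delta F^{-1}\Delta)=Lt^2\sum_{i,j}\delta_i\delta_j\,\mathbb E|Q_{ij}|^2.$$
The columns of $A$ are exchangeable and $\sum_j\delta_j=0$. So the last sum equals $\|\delta\|^2(\mathbb EQ_{11}^2-\mathbb E|Q_{12}|^2)$, which is at most $4n\,\mathbb EQ_{11}^2$.

The law of $Q$ is invariant under unitary conjugation. For an independent $g\sim\mathcal{CN}(0,I_n)$, this and (6) give
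$$n(n+1)\,\mathbb EQ_{11}^2=\mathbb E(g^*Qg)^2=\mathbb E\big[(\operatorname{tr}Q)^2+\operatorname{tr}(Q^2)\big]\le4q^2.$$
Therefore
$$\mathrm{KL}\le16Lt^2q^2/n\le Ct^2m^2nL/V.\tag{7}$$

**Phases.** Take $p=m$, $x=(a,\dots,a)$ and $\phi=t\omega\bmod2\pi$, where $0<t\le\frac12$. Put $v_j=e^{\mathrm it\delta_j}$. The pairing gives $\sum_jv_j=\sum_j\cos(t\delta_j)>0$. Since $y^2/4\le1-\cos y\le y^2/2$ for $|y|\le1$,
$$d^2=\frac2m\Big(m-\Big|\sum_jv_j\Big|\Big)\in[t^2/6,\ 4t^2].$$

Let $\gamma=\mathbb E[F_{11}(F^{-1})_{11}]-1$. Write $g^*$ for the first row of $A$ and $B$ for the remaining rows. The Schur complement formula gives
$$\gamma=\mathbb E\,\frac{g^*Q_Bg}{s+g^*(I-Q_B)g}.$$
By (6), $0\le\gamma\le q/s$. If $n>m$, the denominator is also at least $\|\Pi g\|^2$, where $\Pi$ is the orthogonal projection onto $\ker B$. Given $B$, this variable is independent of the numerator. It has the Gamma$(n-m+1,1)$ law, so its reciprocal has mean $1/(n-m)$. Thus, in all cases,
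$$\gamma\le q/\max\{s,n-m\}.$$

Since $\sum_jF_{ij}(F^{-1})_{ji}=1$ and the rows of $A$ are exchangeable, $\mathbb E[F_{ij}(F^{-1})_{ji}]=-\gamma/(m-1)$ for $i\ne j$. The covariances $a^2UFU^*$ all have the same determinant. Hence
$$\mathrm{KL}=L\sum_{i,j}(v_i\overline{v_j}-1)\,\mathbb E[F_{ij}(F^{-1})_{ji}]=\frac{L\gamma}{m-1}\Big(m^2-\Big|\sum_jv_j\Big|^2\Big).$$
The last bracket is at most $m^2d^2\le4m^2t^2$, so
$$\mathrm{KL}\le8L\gamma mt^2\le Ct^2m^2nL/V'.\tag{8}$$

**Conclusion.** In the two constructions choose, respectively,
$$t^2=c\min\Big\{1,\frac{Vk_x\log n}{m^2nL}\Big\},\qquad t^2=c\min\Big\{1,\frac{V'k_\phi\log m}{m^2nL}\Big\}.$$
For small $c$, these values lie in the allowed ranges. Since $\log M\ge k\log p/40$, the bounds (7) and (8) are then at most $\frac14\log M$. Fano's inequality gives a risk of at least a constant times $t^2$ in each case. Taking the larger of the two bounds proves the theorem. ∎

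## References

1. S. Liu, H. Yang, J. Chen and A. Maleki, *Fundamental limits of coherent imaging in the presence of atmospheric turbulence*, arXiv:2611.06784 (2026).
2. W. Zhou, S. Jalali and A. Maleki, *Compressed sensing in the presence of speckle noise*, IEEE Trans. Inform. Theory 68 (2022).
3. X. Chen, S. Jana, C. A. Metzler, A. Maleki and S. Jalali, *Multilook coherent imaging: theoretical guarantees and algorithms*, arXiv:2505.23594 (2025).
4. H. Xing, S. Jana and A. Maleki, *Minimax analysis of estimation problems in coherent imaging*, arXiv:2508.18503 (2025).
5. J. Chen, H. Yang, S. Liu, S. Jalali and A. Maleki, *Minimax optimal coherent imaging via preconditioned gradient descent*, arXiv:2612.14341 (2026).
6. B. Ottersten, P. Stoica and R. Roy, *Covariance matching estimation techniques for array signal processing applications*, Digital Signal Processing 8 (1998).
7. A. Fengler, S. Haghighatshoar, P. Jung and G. Caire, *Non-Bayesian activity detection, large-scale fading coefficient estimation, and unsourced random access with a massive MIMO receiver*, arXiv:1910.11266.
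8. A. R. Barron and T. M. Cover, *Minimum complexity density estimation*, IEEE Trans. Inform. Theory 37 (1991).
9. Y. Golubev and V. Spokoiny, *Exponential bounds for minimum contrast estimators*, Electron. J. Stat. 3 (2009).
10. M. Rudelson and R. Vershynin, *Hanson–Wright inequality and sub-gaussian concentration*, Electron. Commun. Probab. 18 (2013).
11. K. R. Davidson and S. J. Szarek, *Local operator theory, random matrices and Banach spaces*, in Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland (2001).
12. A. B. Tsybakov, *Introduction to Nonparametric Estimation*, Springer (2009).
13. B. Yu, *Assouad, Fano, and Le Cam*, in Festschrift for Lucien Le Cam, Springer (1997).
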